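\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf i}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\HH}{\mathrm H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the Volume Conjectures for large-volume Dehn fillings of fundamental shadow link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meng, Wu, Yang and Yang proved the Volume Conjecture and the Asymptotic Expansion Conjecture for those integral Dehn fillings of a fundamental shadow link complement, smooth or conical, whose volume is close to that of the complement. Long smooth fillings were also treated by Shen. We give a short proof of these results. Sears' transformation and Lagrange interpolation replace the $b$-$6j$ symbols, the Gevrey estimates and the Borel-Laplace transform, and one residue formula replaces Poisson summation. A single asymptotic formula covers all cone angles in $[0,2\pi]$ and exhibits the extra factor that appears at the angle $2\pi$.
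\end{abstract}

\tableofcontents

\section{Introduction}

Kashaev \cite{K} predicted that hyperbolic volume governs the growth of a quantum knot invariant, which Murakami and Murakami \cite{MM} recognized as a value of the colored Jones polynomial. This paper concerns the corresponding predictions for Reshetikhin-Turaev invariants. Throughout, $r$ tends to infinity through odd integers, and $\RT_r$ is the $\mathrm{SO}(3)$ invariant at $q=e^{2\pi\ii/r}$, normalized as in \cite{WY1}. The symbol $C_r$ denotes a number of modulus $1$ that does not depend on the geometric structure.

\begin{conjecture}[\cite{CY,O,GRY}]\label{closedconj}
Let $M$ be a closed oriented hyperbolic $3$-manifold with adjoint twisted Reidemeister torsion $\mathrm{Tor}(M)$. Then
\begin{enumerate}[(1)]
\item $\displaystyle\lim\frac{4\pi}r\log\RT_r(M)=\Vol(M)+\ii\CS(M)\mod\ii\pi^2\mathbb Z$;
\item $\displaystyle\RT_r(M)=\frac{C_r}{\sqrt{\pm\mathrm{Tor}(M)}}\,e^{\frac r{4\pi}(\Vol(M)+\ii\CS(M))}\Big(1+O\Big(\frac1r\Big)\Big)$.
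\end{enumerate}
\end{conjecture}

For the relative version, let $L$ be an $n$-component link in a closed oriented $3$-manifold $M$, with meridians $m_i$ and framing curves $\gamma_i$. Color it by $b=b^{(r)}\in\{0,2,\dots,r-3\}^n$. Put
$$\mu_i=\operatorname{sign}\Big(b_i-\frac r2\Big),\qquad \theta_i^{(r)}=\Big|\frac{4\pi b_i}r-2\pi\Big|,$$
and assume that $\theta^{(r)}$ converges to $\theta\in[0,2\pi]^n$. Write $M_{L_\theta}$ and $M^{(r)}$ for the hyperbolic cone manifolds with singular locus $L$ and cone angles $\theta$ and $\theta^{(r)}$ (see Section \ref{cone}). Let $\HH^{(r)}$ be the logarithmic holonomy of $M^{(r)}$, and let $\mathbb T^{(r)}$ be the adjoint twisted torsion of $M\smallsetminus L$ at this structure, taken with respect to the $m_i$.

\begin{conjecture}[\cite{WY1,WY2}]\label{relconj}
Whenever these cone manifolds exist,
\begin{enumerate}[(1)]
\item $\displaystyle\lim\frac{4\pi}r\log\RT_r(M,L,b)=\Vol(M_{L_\theta})+\ii\CS(M_{L_\theta})\mod\ii\pi^2\mathbb Z$;
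\item $\displaystyle\RT_r(M,L,b)=C_r\frac{e^{\frac12\sum\mu_i\HH^{(r)}(\gamma_i)}}{\sqrt{\pm\mathbb T^{(r)}}}\,e^{\frac r{4\pi}(\Vol(M^{(r)})+\ii\CS(M^{(r)}))}\Big(1+O\Big(\frac1r\Big)\Big)$.
\end{enumerate}
\end{conjecture}

Every closed oriented $3$-manifold is an integral filling of a fundamental shadow link complement \cite{CT}. For such fillings, with $L$ the union of the core curves, Conjecture \ref{relconj} was proved by Wong and Yang \cite{WY1,WY2} for small cone angles, and by Pandey and Wong \cite{PW} for long fillings with angles less than $\pi$. Shen \cite{S} obtained the asymptotic expansion for long smooth fillings, also with fixed colors on the cores. The next two theorems are the main results of Meng, Wu, Yang and Yang \cite{MWYY}, with the case $\theta_i=2\pi$ made precise. Our purpose is to give a short proof of them.

\begin{theorem}\label{main1}
Every fundamental shadow link complement $N$ has a $\delta>0$ with the following property. Let $(M,L)$ be obtained from $N$ by a change-of-pair operation, and suppose that
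$$\Vol(M_{L_\theta})>\Vol(N)-\delta.$$
Then Conjecture \ref{relconj} (1) holds, and
\begin{equation}\label{formula}
\RT_r(M,L,b)=C_r\,\Xi_r\,\frac{e^{\frac12\sum\mu_i\HH^{(r)}(\gamma_i)}}{\sqrt{\pm\mathbb T^{(r)}}}\,e^{\frac r{4\pi}(\Vol(M^{(r)})+\ii\CS(M^{(r)}))}\Big(1+O\Big(\frac1r\Big)\Big).
\end{equation}
Here, with $u_i$ the meridians of the fundamental shadow link,
$$\Xi_r=\prod_{i:\ \theta_i=2\pi}\Big(1-e^{-d_i\HH^{(r)}(u_i)}\Big),\qquad
d_i=\begin{cases}b_i+1&\text{if }\mu_i=-1,\\ r-1-b_i&\text{if }\mu_i=1.\end{cases}$$
In particular, Conjecture \ref{relconj} (2) holds when all $\theta_i<2\pi$.
\end{theorem}

\begin{theorem}\label{main2}
Every fundamental shadow link complement $N$ has a $\delta>0$ such that both parts of Conjecture \ref{closedconj} hold for each closed hyperbolic integral Dehn filling $M$ of $N$ with $\Vol(M)>\Vol(N)-\delta$.
\end{theorem}

\begin{remark}
The factor $\Xi_r$ is absent from the statement in \cite{MWYY}. It equals $1+O(1/r)$ as soon as the $d_i$ grow faster than $\log r$, but it cannot be dropped in general. For $b=0$ and a long filling it is a constant of small modulus, and it is the factor that makes (\ref{formula}) agree with Theorem \ref{main2}. So at the angle $2\pi$, Conjecture \ref{relconj} (2) has to be read as (\ref{formula}). For constant colors this is consistent with \cite{S}.
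\end{remark}

The obstacle to large cone angles is that the surgery sum runs over even colors only. Poisson summation then produces a term for the angle $2\pi-\theta_i$, which outgrows the geometric term once $\theta_i>\pi$. Such terms cancel because the quantum $6j$-symbol is invariant under each reflection $a_k\mapsto r-2-a_k$, up to an exponentially small relative error. The role of this symmetry was pointed out by Chen and Murakami \cite{CM}. Both \cite{S} and \cite{MWYY} derive it from the symmetry of the $b$-$6j$ symbols, by matching two asymptotic expansions to all orders and bounding the remainders factorially.

We keep their idea of using the symmetry to pass from even colors to all colors. Our argument differs from theirs in two steps.

The first is the proof of the symmetry. For even colors in a small open set, a single reflection is an exact identity, which follows from Sears' transformation. This is a special case of a theorem of Meng, Wu and Yang \cite[Theorem 3.1]{MWY}, who applied it to manifolds with one-edge triangulations. The identity cannot simply be iterated, because a reflected tuple is no longer admissible. We observe that it is nevertheless enough. A bounded holomorphic function that is exponentially small on a piece of a lattice of mesh about $1/r$ is exponentially small on a whole real cube, by Lagrange interpolation. Only the leading term of the asymptotic expansion is ever needed.

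The second is the summation. Once the summand is even, the residue theorem with the kernel $\sin(d_ix)/\cos(rx/2)$ turns the surgery sum into a single integral. No further Fourier coefficients have to be estimated, and the closed case needs no separate analysis.

No result of \cite{MWY,MWYY,S} is used below.

\section{Preliminaries}

Set $h=2\pi/r$. For a vector $x$, let $|x|=\max|x_i|$. A function of several variables is called \emph{even} if it is even in each variable separately. A \emph{phase} is a sequence $\exp\big(\pi\ii(\frac{kr}4+k'+\frac{k''}r)\big)$, where $k\in\mathbb Z$ and $k',k''\in\mathbb R$ depend only on the framed links involved. From now on $C_r$ is a phase, which may change from line to line. Note that $\frac{4\pi}r\log C_r\to0$ modulo $\ii\pi^2\mathbb Z$.

\subsection{Quantum $6j$-symbols}

Number the edges of a tetrahedron so that its vertices are the triples $123$, $156$, $246$, $345$. For $a\in\mathbb R^6$, let $T_1,\dots,T_4$ be half the sums of the $a_k$ over these triples. Let $Q_1,Q_2,Q_3$ be half the sums over $1245$, $1346$, $2356$, and let $Q_4=r-2$. Thus
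\begin{equation}\label{sums}
T_1+T_2+T_3+T_4=Q_1+Q_2+Q_3=a_1+\dots+a_6.
\end{equation}
A tuple $a\in\{0,2,\dots,r-3\}^6$ is \emph{admissible} if $T_i\leqslant Q_j$ for all $i,j$. With $[k]=\sin(kh)/\sin h$, its quantum $6j$-symbol is
\begin{equation}\label{6j}
\langle a\rangle=\ii^{-\sum a_k}\frac{\prod_{i=1}^4\prod_{j=1}^3\sqrt{[Q_j-T_i]!}}{\prod_{i=1}^4\sqrt{[T_i+1]!}}\sum_{k=\max T_i}^{\min Q_j}\frac{(-1)^k[k+1]!}{\prod_{i=1}^4[k-T_i]!\prod_{j=1}^3[Q_j-k]!},
\end{equation}
where $\sqrt{-t}=\ii\sqrt t$ for $t>0$. For other tuples $\langle a\rangle=0$.

\subsection{Fundamental shadow links and change-of-pair operations}

We use the conventions of \cite[Sections 1 and 2]{WY1}. Glue $c$ truncated tetrahedra along their triangles of truncation and take the orientable double. The edges form a \emph{fundamental shadow link} in $\#^{c+1}(S^2\times S^1)$, with $n$ components and complement $N$. The $i$-th component has a meridian $u_i$, a preferred longitude $v_i$, and an integer $\iota_i$ that counts the mutations in the gluing. A vector $x\in\mathbb C^n$ labels the components, and so gives a six-tuple $x^s$ on the edges of the $s$-th tetrahedron.

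A \emph{change-of-pair operation} is specified by integers $p_i$ and $q_i$. The manifold $M$ is the filling of $N$ along the curves $m_i=p_iu_i+v_i$, and $L$ consists of the cores, framed by $\gamma_i=-u_i+q_im_i$. The surgery formula and Costantino's formula for fundamental shadow links (see \cite[Sections 1.3 and 2.4]{WY1}) give
\begin{equation}\label{RT}
\begin{split}
\RT_r(M,L,b)=C_r\Big(\frac{2\sin h}{\sqrt r}\Big)^{n-c}&\prod_{i=1}^nq^{\frac{q_ib_i(b_i+2)}2}\\
\times\sum_a&\prod_{i=1}^n\Big((-1)^{\frac{a_i}2}q^{\frac{a_i(a_i+2)}4}\Big)^{2p_i+\iota_i}[(a_i+1)(b_i+1)]\prod_{s=1}^c\langle a^s\rangle.
\end{split}
\end{equation}
The sum is over $a\in\{0,2,\dots,r-3\}^n$, and here $C_r$ is a fixed power of $e^{-\pi\ii(\frac{r+1}4+\frac3r)}$.

\subsection{Hyperbolic cone manifolds}\label{cone}

Let $\mathcal D$ be Thurston's space of hyperbolic structures on $N$ near the complete one. It is a small neighborhood of $0\in\mathbb C^n$, with the logarithmic holonomies $\HH(u_i)$ as coordinates. The cone manifold $M_{L_\theta}$ is given by the solution in $\mathcal D$ of $\HH(m_i)=\ii\theta_i$. This is the setting in which its Chern-Simons invariant is defined in \cite{WY1,MWYY}. Let $\Phi$ be the Neumann-Zagier potential, determined by $\partial\Phi/\partial\HH(u_i)=\HH(v_i)/2$ and $\Phi(0)=\ii(\Vol(N)+\ii\CS(N))$. By \cite{NZ,Y} and \cite[Section 2.2]{WY1},
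\begin{equation}\label{VCS}
\Vol(M_{L_\theta})+\ii\CS(M_{L_\theta})=\frac\Phi\ii-\sum_i\frac{\HH(u_i)\HH(v_i)}{4\ii}+\sum_i\frac{\theta_i\HH(\gamma_i)}4\mod\ii\pi^2\mathbb Z.
\end{equation}

By \cite[Section 2.4]{WY1}, $\Vol(N)=2cv_8$ and $\CS(N)=\frac{\pi^2}2\sum\iota_i$, where $v_8$ is the volume of the regular ideal octahedron. Moreover, for small $x_i>0$, the truncated hyperideal tetrahedra with dihedral angles $x^s$ assemble to the point of $\mathcal D$ with
\begin{equation}\label{hol}
\HH(u_i)=2\ii x_i,\qquad\HH(v_i)=-l_i+\ii\iota_ix_i,
\end{equation}
where $l_i$ is the total length of the edges forming the $i$-th component.

For $x\in\mathbb C^6$, let $G(x)$ be the Gram matrix. Its diagonal entries are $1$, and its entry for two faces meeting along the $k$-th edge is $-\cos x_k$. By \cite[Theorem 1.1]{WY3}, near the complete structure the torsion with respect to the $m_i$ is
\begin{equation}\label{tor}
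\mathbb T=\pm8^c\det\Big(\frac{\partial\HH(m_i)}{\partial\HH(u_j)}\Big)\prod_{s=1}^c\sqrt{\det G(x^s)},\qquad\text{where }\HH(u_i)=2\ii x_i.
\end{equation}
When all cone angles are $2\pi$, Porti's formula \cite[Theorem 4.1]{P} reads
\begin{equation}\label{porti}
\mathrm{Tor}(M)=\pm\mathbb T\prod_i\Big(2\sinh\frac{\HH(u_i)}2\Big)^{-2}.
\end{equation}

\begin{lemma}\label{near}
For every $\epsilon>0$ there is a $\delta>0$, depending only on $N$ and $\epsilon$, such that:
\begin{enumerate}[(1)]
\item If $\Vol(M_{L_\theta})>\Vol(N)-\delta$, then $|\HH(u_i)|<\epsilon$ for all $i$.
\item A closed hyperbolic integral filling $M$ with $\Vol(M)>\Vol(N)-\delta$ is isometric to $M_{L_\theta}$ with $\theta=(2\pi,\dots,2\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the volume on $\mathcal D$ has a nondegenerate maximum at $0$ \cite{NZ}.

For (2), take a sequence of hyperbolic fillings whose volumes tend to $\Vol(N)$. Their holonomies give representations of $\pi_1(N)$ with the same volumes (see \cite[Lemma 2.5.4]{D}). By \cite[Theorem 1.2]{FS}, representations whose volumes tend to $\Vol(N)$ converge, up to conjugation, to the complete holonomy. The latter is faithful, so no fixed curve $p_iu_i+v_i$ is killed infinitely often. Hence all $|p_i|\to\infty$, and the claim follows from Thurston's Dehn filling theorem and Mostow rigidity.
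\end{proof}

\subsection{The double sine function and the volume of a tetrahedron}

Let $\Lambda(z)=-\int_0^z\log|2\sin t|\,dt$, so that $v_8=8\Lambda(\pi/4)$. We continue $\Lambda$ holomorphically from $(0,\pi)$ to the strip $0<\re z<\pi$. On this strip the double sine function is given by
$$\log S(z)=\int_\Omega\frac{\sinh((\pi-2z)t)}{4t\sinh(ht)\sinh(\pi t)}\,dt,$$
where $\Omega$ is the real line indented above $0$. It is classical (see \cite{R}) that $S>0$ on $(0,\pi)$ and that
\begin{equation}\label{FE}
S(z+\tfrac h2)=2\sin z\cdot S(z-\tfrac h2),\qquad S(z)S(\pi-z)=1.
\end{equation}
Locally uniformly on the strip,
\begin{equation}\label{Sasymp}
\log S(z)=-\Lambda(z)/h+O(h).
\end{equation}
Indeed, $1/\sinh(ht)=1/(ht)+O(h|t|)$ on $\Omega$, and (\ref{FE}) identifies the coefficient of $1/h$.

For $x\in\mathbb C^6$, let $\tau_i$ be $\frac{3\pi}2$ plus half the sum of the $x_k$ over the edges in $T_i$. For $j\leqslant3$, let $\eta_j$ be $2\pi$ plus half the sum over the edges in $Q_j$, and let $\eta_4=2\pi$. Define
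$$V(x,\xi)=\sum_{i=1}^4\Lambda(\xi-\tau_i)+\sum_{j=1}^4\Lambda(\eta_j-\xi)-\frac12\sum_{i,j=1}^4\Lambda(\eta_j-\tau_i).$$
Suppose that $x$ is real and $|x_i|+|x_j|+|x_k|<\pi$ at each vertex. Then the $|x_k|$ are the dihedral angles of a truncated hyperideal tetrahedron $\Delta_x$. Costantino \cite{C} (see also \cite[Appendix]{BDKY}) showed that $V$ is strictly concave in $\xi\in[\max\tau_i,\min\eta_j]$, and that on this interval
\begin{equation}\label{cos}
\max_\xi V(x,\xi)=\Vol(\Delta_x).
\end{equation}

Since $\Lambda''=-\cot$, up to cubic terms we have
$$V\big(x_1,0,\dots,0,\tfrac{7\pi}4+\zeta\big)=v_8-2\zeta^2-2\big(\zeta-\tfrac{x_1}2\big)^2.$$
So for small complex $x$ there is a unique critical point $\xi(x)$ near $\frac{7\pi}4$, and $\phi(x)=V(x,\xi(x))$ is holomorphic. By (\ref{cos}), $\phi(x)=\Vol(\Delta_x)$ for real $x$. Hence $\phi$ is even, and
\begin{equation}\label{phi}
\phi(x)=v_8-\frac14\sum_kx_k^2+O(|x|^4).
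\end{equation}

\section{An even interpolation of the quantum $6j$-symbols}

We attach to a real color $a$ the coordinate
$$x=h(a+1)-\pi.$$
Then $a\mapsto r-2-a$ becomes $x\mapsto-x$, and for a six-tuple $\tau_i=h(T_i+\frac32)$ and $\eta_j=h(Q_j+2)$. The even integers correspond to a progression $X_r$ of step $2h$. Since $r$ is odd,
\begin{equation}\label{fold}
X_r\sqcup(-X_r)=h\big(\mathbb Z+\tfrac12\big).
\end{equation}

Put $(k)!=\prod_{l=1}^k2\sin(lh)$ for integers $0\leqslant k<r$. For real $0\leqslant z\leqslant\frac r2-1$, put $(z)!=S((z+\frac12)h)/S(\frac h2)$. By (\ref{FE}) the two definitions agree, and
\begin{equation}\label{fact}
(z)!=2\sin(zh)\,(z-1)!,\qquad(z)!\,\big(\tfrac r2-1-z\big)!\ \text{ is independent of }z.
\end{equation}
Define
$$R_k(x)=\frac{\prod_{i,j=1}^4\sqrt{(Q_j-T_i)!}}{\prod_{i=1}^4(k-T_i)!\prod_{j=1}^4(Q_j-k)!},\qquad R(x)=\sum_{\substack{k\in\mathbb Z\\ \max T_i\leqslant k\leqslant\min Q_j}}R_k(x).$$
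These make sense for admissible tuples. They also make sense for all small real $x$, where every factor is positive. Up to a constant, $R$ is then the extended $6j$-symbol of \cite{MWYY}.

From $(r-1)!=(-1)^{\frac{r-1}2}r$ we get $(k+1)!\,(Q_4-k)!=(-1)^{k+\frac{r+1}2}r$. Use this to eliminate $[k+1]!$ and $[T_i+1]!$ from (\ref{6j}), and count powers of $2\sin h$ with (\ref{sums}). The $k$-th term of $\langle a\rangle$ becomes $\frac{2\sin h}rR_k(x)$ times a fourth root of unity. For small $x$ this root of unity is
$$(-1)^{\frac{r+1}2}\prod_{i=1}^4\varepsilon(T_i),\qquad\varepsilon(T)=\ii^{-T}\Big/\sqrt{(-1)^{T+\frac{r+1}2}},\qquad\varepsilon(T)^2=(-1)^{\frac{r+1}2}.$$
The $4c$ vertices of a fundamental shadow link are glued in $2c$ pairs with equal $T$. So for small $x\in X_r^n$,
\begin{equation}\label{prod}
\prod_{s=1}^c\langle a^s\rangle=(-1)^{\frac{c(r+1)}2}\Big(\frac{2\sin h}r\Big)^c\prod_{s=1}^cR(x^s).
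\end{equation}

The following proposition is the main ingredient of the proof. It is proved in Section \ref{reflection}.

\begin{proposition}\label{key}
There are $\rho,\kappa>0$ and, for large $r$, even holomorphic functions $B_r$ on $\{x\in\mathbb C^6:|x|<2\rho\}$ such that, uniformly in $x$,
\begin{enumerate}[(1)]
\item $B_r=B+O(h)$, where $B=(-64\det G)^{-1/4}$;
\item $R(x)=\sqrt r\,e^{\phi(x)/h}\big(B_r(x)+O(e^{-\kappa r})\big)$ for real $x$.
\end{enumerate}
\end{proposition}

The remaining colors are controlled by a strict form of the bound of \cite{BDKY}. Such estimates are known (compare \cite{PW,WY1}), and Appendix \ref{app} contains a short proof.

\begin{proposition}\label{decay}
Uniformly over admissible tuples, $|\langle a\rangle|\leqslant r^{O(1)}e^{v_8/h}$. For every $\epsilon>0$ there is a $\kappa>0$ such that $\langle a\rangle=O(e^{(v_8-\kappa)/h})$ whenever $|x|\geqslant\epsilon$.
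\end{proposition}

\section{Computation of the Reshetikhin-Turaev invariants}

Summation by residues is a classical device, used for volume conjectures in \cite{K,AH}. We need a version for even functions. Let
\begin{equation}\label{K}
K_d(x)=\frac{\ii\sin(dx)}{\cos(rx/2)}=e^{-\ii(\frac r2-d)x}\,\frac{1-e^{-2\ii dx}}{1+e^{-\ii rx}}.
\end{equation}
For positive $\ell\in h\mathbb Z$ and $t\geqslant h$, let $\Gamma(\ell,t)$ be the polygonal path through $-\ell$, $-\ell-\ii t$, $\ell-\ii t$, $\ell$. The number $e^{-\ii rx}$ is positive on its vertical sides and has modulus $e^{-rt}$ on its horizontal side. Hence
\begin{equation}\label{denom}
|1+e^{-\ii rx}|\geqslant\tfrac12\quad\text{on }\Gamma(\ell,t).
\end{equation}

\begin{lemma}\label{residue}
If $F$ is even and holomorphic near the rectangle $|\re x|\leqslant\ell$, $|\im x|\leqslant t$, then
$$h\sum_{x\in h(\mathbb Z+\frac12),\ |x|<\ell}F(x)\cos\big((\tfrac r2-d)x\big)=\int_{\Gamma(\ell,t)}F(x)K_d(x)\,dx.$$
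\end{lemma}

\begin{proof}
The poles of $K_d$ lie in $h(\mathbb Z+\frac12)$, and the residue at $x$ is $-\frac{2\ii}r\cos((\frac r2-d)x)$. So the integral around the rectangle is twice the left side. Since $FK_d$ is odd, the upper and lower halves of the boundary contribute equally.
\end{proof}

For small $x\in\mathbb C^n$ define the even functions
$$\Psi(x)=\sum_s\phi(x^s),\qquad A_r(x)=\prod_sB_r(x^s),\qquad A(x)=\prod_sB(x^s),$$
$$W(x)=\Psi(x)+\frac\ii2\sum_iP_ix_i^2,\qquad\text{where }P_i=p_i+\frac{\iota_i}2.$$
By (\ref{phi}), the Hessian $\Psi''(0)$ is negative definite. Decrease the $\rho$ of Proposition \ref{key} so that, for $|x|\leqslant2\rho$, the matrix $\re W''=\re\Psi''$ is negative definite, $2\ii x$ lies in $\mathcal D$, and (\ref{tor}) applies. This $\rho$ depends only on $N$. Put $\rho_r=h\lfloor\rho/h\rfloor$ and
$$y=\tfrac12\theta^{(r)},\qquad\text{so that}\qquad\frac r2-d_i=\frac{y_i}h+\mu_i.$$

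\begin{proposition}\label{integral}
There is a $\kappa>0$, depending only on $N$, such that for any $t_1,\dots,t_n\in[h,\rho]$,
$$\RT_r(M,L,b)=C_r\,e^{\frac\ii{2h}\left(\CS(N)+\sum q_i(y_i+h\mu_i)^2\right)}\Big(I_r+O\big(e^{(cv_8-\kappa)/h}\big)\Big),$$
where
$$I_r=(2\pi h)^{-\frac n2}\int_\Gamma A_r(x)e^{W(x)/h}\prod_iK_{d_i}(x_i)\,dx,\qquad\Gamma=\prod_i\Gamma(\rho_r,t_i).$$
\end{proposition}

\begin{proof}
For an even integer $a$ with coordinate $x$, direct substitution gives
$$(-1)^{\frac a2}q^{\frac{a(a+2)}4}=\omega\,e^{\frac{\ii x^2}{4h}},\qquad[(a+1)(b_i+1)]=(-1)^{\frac{r+1}2}\frac{\cos((\frac r2-d_i)x)}{\sin h},$$
where $\omega=e^{\ii(\frac\pi2-\frac{\pi r}8-\frac h4)}$. Here $\omega^2$ is a phase, and $\omega^{\sum\iota_i}$ is a phase times $e^{\ii\CS(N)/2h}$. The first identity also applies to $b_i$, whose coordinate is $\pm(y_i+h\mu_i)$.

Substitute these into (\ref{RT}). The terms with $|x|>\rho_r$ go into the error by Proposition \ref{decay}. To the other terms apply (\ref{prod}) and Proposition \ref{key} (2), noting that $\re W\leqslant cv_8$ at real points. There are fewer than $r^n$ terms, so we obtain the stated formula with $I_r$ replaced by
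$$\Big(\frac2{\sqrt r}\Big)^n\sum_{x\in X_r^n,\ |x|<\rho_r}A_r(x)e^{W(x)/h}\prod_i\cos\big((\tfrac r2-d_i)x_i\big).$$
The summand is even. By (\ref{fold}), we may drop the factor $2^n$ and let each $x_i$ run over $h(\mathbb Z+\frac12)$. Now apply Lemma \ref{residue} in each variable and use $h\sqrt r=\sqrt{2\pi h}$.
\end{proof}

\section{Asymptotics}

We use the following standard form of Laplace's method (see \cite[Theorem 7.7.5]{H}).

\begin{proposition}\label{laplace}
Let $Y\subset\mathbb C^m$ be a translate of a compact box in $\mathbb R^m$, and let $f$ and $g$ be holomorphic near $Y$. Suppose that $\re f''$ is negative definite on $Y$, that $f$ has a critical point $z$ interior to $Y$, and that $g_r=g+O(h)$ on $Y$. Then
$$(2\pi h)^{-\frac m2}\int_Yg_re^{f/h}dx=e^{f(z)/h}\bigg(\frac{g(z)}{\sqrt{\det(-f''(z))}}+O(h)\bigg),$$
uniformly over compact families of such data. The square root is continued from the positive one on real positive definite matrices.
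\end{proposition}

\subsection{Properties of the potential}

Since $\re W''$ is negative definite on the convex set $|x|<2\rho$, the map $\nabla W$ is injective and has invertible derivative there. For $\beta\in\mathbb R^n$, let $z(\beta)$ be the solution of $\nabla W=\ii\beta$, when it exists. It is analytic in $\beta$ on an open set. Put
$$f_\beta(x)=W(x)-\ii\beta\cdot x,\qquad\mathcal V(\beta)=f_\beta(z(\beta)),\qquad\text{so that}\qquad\nabla\mathcal V=-\ii z(\beta).$$

\begin{proposition}\label{crit}
At the point $\HH(u)=2\ii x$ of $\mathcal D$ we have $\HH(m_i)=2\partial_iW(x)$. Thus, if all $\beta_i\geqslant0$, the point $z=z(\beta)$ corresponds to the cone manifold with angles $2\beta$. For this manifold:
\begin{enumerate}[(1)]
\item $\Vol+\ii\CS=2\mathcal V(\beta)+\ii\CS(N)+\ii\sum q_i\beta_i^2$;
\item $\det(-W''(z))/A(z)^2=\pm\ii^{n+c}\,\mathbb T$;
\item $P_i\im z_i=\re\partial_i\Psi(z)$;
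\item $\im z_i\leqslant0$, with strict inequality if $\beta_i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small positive $x$, the Schl\"afli formula gives $2\partial_i\Psi=-l_i$. By (\ref{hol}) and analytic continuation, $\HH(v_i)=2\partial_i\Psi+\ii\iota_ix_i$ for all $x$. Hence $\HH(m_i)=2\partial_iW$, and integration gives
$$\Phi/\ii=2\Psi+\frac\ii2\sum\iota_ix_i^2+\ii\CS(N).$$
For (1), insert this into (\ref{VCS}), together with $\HH(v_i)=2\ii(\beta_i-p_iz_i)$ and $\HH(\gamma_i)=2\ii(q_i\beta_i-z_i)$. Part (2) is (\ref{tor}), in which the Jacobian matrix is $W''/\ii$. Part (3) is the real part of the equation $\partial_iW=\ii\beta_i$.

For (4), evenness gives $\partial_i\Psi(z)=-z_i\psi_i$, where $\psi_i$ is the average of $-\partial_i^2\Psi$ as the $i$-th coordinate moves from $0$ to $z_i$. Thus $\re\psi_i>0$, and the equation becomes $z_i=\beta_i/(P_i+\ii\psi_i)$.
\end{proof}

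The next proposition fixes $\delta$. It is the only estimate in this section that has to be uniform in the $p_i$.

\begin{proposition}\label{sides}
Let $\kappa$ be as in Proposition \ref{integral}. There is a $\delta\in(0,\kappa)$, depending only on $N$, such that if $\Vol(M_{L_\theta})>\Vol(N)-\delta$, then $z=z(\theta/2)$ exists, $|z|<\rho/2$, and $\re W\leqslant cv_8-\delta$ on
$$Z=\big\{x:\ |\re x|=\rho,\ \ |\im x_i|\leqslant|\im z_i|\text{ for all }i\big\}.$$
\end{proposition}

\begin{proof}
By strict concavity, there is a $\kappa'>0$ such that $\Psi\leqslant cv_8-2\kappa'$ at real points with $|x|=\rho$. Suppose that $|z|<\epsilon<\rho/2$. On $Z$ we have $\re\Psi\leqslant cv_8-2\kappa'+O(\epsilon)$, and by Proposition \ref{crit} (3),
$$\big|\re\big(\tfrac\ii2P_ix_i^2\big)\big|\leqslant\rho\,|P_i\im z_i|\leqslant\rho\,|\partial_i\Psi(z)|=O(\epsilon).$$
The implied constants depend only on $N$. Choose $\epsilon$ so that $\re W\leqslant cv_8-\kappa'$ on $Z$, and then choose $\delta<\min\{\kappa,\kappa'\}$ by Lemma \ref{near} (1).
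\end{proof}

\subsection{Asymptotics of the integral}

Assume from now on that $\Vol(M_{L_\theta})>\Vol(N)-\delta$. Constants may now depend on $(M,L)$ and $\theta$. As $y\to\theta/2$, the point $z^{(r)}=z(y)$ exists for large $r$, and $\HH^{(r)}(u_i)=2\ii z_i^{(r)}$. Call a quantity \emph{negligible} if it is $O(h\,|e^{\mathcal V(y)/h}|)$. We have
\begin{equation}\label{gap}
\lim\re\mathcal V(y)=\tfrac12\Vol(M_{L_\theta})>cv_8-\tfrac\delta2,
\end{equation}
so the error term in Proposition \ref{integral} is negligible.

\begin{proposition}\label{leading}
The factor $\Xi_r$ is bounded away from $0$ and $\infty$, and
$$I_r=\frac{A(z^{(r)})\,e^{-\ii\mu\cdot z^{(r)}}}{\sqrt{\det(-W''(z^{(r)}))}}\,e^{\mathcal V(y)/h}\big(\Xi_r+O(h)\big).$$
\end{proposition}

\begin{proof}
Let $J=\{i:\theta_i=2\pi\}$. By Proposition \ref{crit} (4), there is a $\lambda>0$ with $\re\HH^{(r)}(u_i)\geqslant\lambda$ for $i\in J$ and large $r$. Since $d_i\geqslant1$, the first claim follows.

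Take $t_i=-\im z_i^{(r)}+\sqrt h$. The extra $\sqrt h$ keeps $\Gamma$ away from the poles even when $\theta_i=0$. By (\ref{K}), the integrand of $I_r$ is
\begin{equation}\label{integrand}
A_r(x)\,e^{-\ii\mu\cdot x}\,e^{f_y(x)/h}\prod_i\frac{1-e^{-2\ii d_ix_i}}{1+e^{-\ii rx_i}}.
\end{equation}

\emph{Step 1: the sides.} On $\Gamma$ all $\im x_i\leqslant0$. So $\re f_y\leqslant\re W$, and the product in (\ref{integrand}) is bounded, by (\ref{denom}). Let $Y\subset\Gamma$ be the product of the horizontal sides. The rest of $\Gamma$ lies within distance $o(1)$ of $Z$, so its contribution is negligible by Proposition \ref{sides} and (\ref{gap}).

\emph{Step 2: the kernel.} A point of $Y$ has the form $x=z^{(r)}+w-\ii\sqrt h\,(1,\dots,1)$ with $w$ real. By concavity in $w$ and Taylor's formula, there are constants $c_1,c_2>0$ with
$$\re f_y(x)-\re\mathcal V(y)\leqslant-c_1|w|^2+c_2\big(\sqrt h\,|w|+h\big)\leqslant O(h).$$
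So $e^{f_y/h}=O(|e^{\mathcal V(y)/h}|)$ on $Y$. Also $\im x_i\leqslant-\sqrt h$ on $Y$, so $e^{-\ii rx_i}$ decays faster than any power of $h$. The same holds for $e^{-2\ii d_ix_i}$ when $i\notin J$, because then $d_i/r$ has a positive limit. Hence we may replace the product in (\ref{integrand}) by $\prod_{i\in J}(1-e^{-2\ii d_ix_i})$. Expanding it gives, up to a negligible error,
$$I_r=\sum_{E\subset J}(-1)^{|E|}(2\pi h)^{-\frac n2}\int_YA_r(x)\,e^{-\ii\mu\cdot x}\,e^{f_{y^E}(x)/h}\,dx,$$
where $y_i^E=y_i+2hd_i$ for $i\in E$ and $y_i^E=y_i$ otherwise.

\emph{Step 3: the saddle points.} For $i\in J$ we have $hd_i\to0$, so $y^E\to\theta/2$. In the $E$-th integral, translate $Y$ in the imaginary direction until it contains $z(y^E)$. The boundary terms from Cauchy's theorem are negligible, as in Step 1. Proposition \ref{laplace} now evaluates each integral. For $E=\emptyset$ it gives the prefactor in the statement, times $1+O(h)$.

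For $E\neq\emptyset$, put $d=\sum_{i\in E}d_i$. The amplitude differs from that for $E=\emptyset$ by a factor $1+O(hd)$. Since $\nabla\mathcal V=-\ii z$,
$$\frac{\mathcal V(y^E)-\mathcal V(y)}h=-\sum_{i\in E}d_i\HH^{(r)}(u_i)+O(hd^2).$$
The first term on the right has real part at most $-\lambda d$, and $hd^2=o(d)$. So the ratio of the $E$-th integral to the one for $E=\emptyset$ is
$$\prod_{i\in E}e^{-d_i\HH^{(r)}(u_i)}+O\big(hd^2e^{-\lambda d/2}\big)=\prod_{i\in E}e^{-d_i\HH^{(r)}(u_i)}+O(h).$$
The alternating sum of these ratios is $\Xi_r+O(h)$.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Propositions \ref{integral} and \ref{leading}. By Proposition \ref{crit} (1) and $\HH^{(r)}(\gamma_i)=2\ii(q_iy_i-z_i^{(r)})$, the total exponent is
\begin{multline*}
\frac{\mathcal V(y)}h-\ii\mu\cdot z^{(r)}+\frac\ii{2h}\Big(\CS(N)+\sum_iq_i(y_i+h\mu_i)^2\Big)\\
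=\frac r{4\pi}\big(\Vol(M^{(r)})+\ii\CS(M^{(r)})\big)+\frac12\sum_i\mu_i\HH^{(r)}(\gamma_i)+O(h).
\end{multline*}
By Proposition \ref{crit} (2), $A/\sqrt{\det(-W'')}$ is a constant root of unity times $1/\sqrt{\pm\mathbb T^{(r)}}$. This proves (\ref{formula}). In that formula $C_r$ is a phase, and the other factors in front of the last exponential have bounded logarithms. So Conjecture \ref{relconj} (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
After decreasing $\delta$, Lemma \ref{near} (2) lets us apply Theorem \ref{main1} with $b=0$ and all $q_i=0$. Then $\RT_r(M,L,0)=\RT_r(M)$, $M^{(r)}=M$, $\mu_i=-1$, $d_i=1$ and $\gamma_i=-u_i$. Therefore
$$\Xi_r\,e^{\frac12\sum\mu_i\HH(\gamma_i)}=\prod_i2\sinh\frac{\HH(u_i)}2.$$
By (\ref{porti}), formula (\ref{formula}) is Conjecture \ref{closedconj} (2), and part (1) follows as before.
\end{proof}

\section{Reflection symmetry of the quantum $6j$-symbols}\label{reflection}

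It remains to prove Proposition \ref{key}. We first construct a holomorphic interpolation that need not be even, and then show that making it even costs an exponentially small error.

\subsection{The sum as an integral}

\begin{lemma}\label{F}
There are holomorphic functions $F_r$ on a fixed polydisc about $0\in\mathbb C^6$ that are invariant under the symmetries of the tetrahedron and satisfy (1) and (2) of Proposition \ref{key}.
\end{lemma}

\begin{proof}
We have $R_k(x)=g(x,(k+\frac74)h)$, where
$$g(x,\xi)=\frac{\prod_{i,j}S(\eta_j-\tau_i)^{1/2}}{\prod_iS(\xi-\tau_i+\frac h4)\prod_jS(\eta_j-\xi+\frac h4)}.$$
Put $\Pi_1=\prod_i2\sin(\xi-\tau_i)$ and $\Pi_2=\prod_j2\sin(\eta_j-\xi)$. By (\ref{Sasymp}), on a complex neighborhood of $(0,\frac{7\pi}4)$,
$$g=e^{V/h}(\Pi_1\Pi_2)^{-1/4}(1+O(h)).$$

Fix a small $\epsilon>0$. Choose $\xi_r=\frac{7\pi}4+O(h)$ midway between two of the nodes $(k+\frac74)h$, and let $\epsilon_r=h\lfloor\epsilon/h\rfloor$. Consider the rectangle $|\re\xi-\xi_r|\leqslant\epsilon_r$, $|\im\xi|\leqslant\epsilon/2$. Since $V(0,\frac{7\pi}4+\zeta)=v_8-4\zeta^2+O(\zeta^4)$, the following hold for large $r$ and all sufficiently small complex $x$:
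\begin{enumerate}[(i)]
\item $\re V<v_8-2\epsilon^2$ on the vertical sides;
\item $\re V-\pi\epsilon<v_8-2\epsilon^2$ on the horizontal sides;
\item $\re\partial_\xi^2V<0$ on the rectangle, $|\xi(x)-\xi_r|<\epsilon/4$, and $\re\phi(x)>v_8-\epsilon^2$.
\end{enumerate}
Define
$$F_r(x)=\frac{e^{-\phi(x)/h}}{\sqrt{2\pi h}}\int_{\xi_r-\epsilon_r}^{\xi_r+\epsilon_r}g(x,\xi)\,d\xi.$$
This is holomorphic and has the tetrahedral symmetries of $g$.

For (1), move the segment vertically until it passes through $\xi(x)$. By (i), (iii) and Proposition \ref{laplace},
$$F_r=(\Pi_1\Pi_2)^{-1/4}(-\partial_\xi^2V)^{-1/2}+O(h)=\big(\partial_\xi(\Pi_1-\Pi_2)\big)^{-1/2}+O(h),$$
evaluated at $\xi(x)$. The second equality holds because $\partial_\xi V=\log(\Pi_2/\Pi_1)$ vanishes there. As $\sum\eta_j-\sum\tau_i=2\pi$, expanding the sines gives $\Pi_1-\Pi_2=c_+e^{2\ii\xi}+c_0+c_-e^{-2\ii\xi}$ with
$$c_\pm=e^{\mp\ii\sum x_k}\Big(\sum_je^{\pm2\ii\eta_j}-\sum_ie^{\pm2\ii\tau_i}\Big),\qquad c_0=4\sum_{k=1}^3\sin x_k\sin x_{k+3}.$$
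These satisfy the identity $c_0^2-4c_+c_-=16\det G$ \cite[(2.1)]{Mu}. At a zero of $\Pi_1-\Pi_2$, the square of its derivative is $-4(c_0^2-4c_+c_-)=-64\det G$. This proves (1), and recovers the leading coefficient found in \cite{CM}.

For (2), let $x$ be real. Apply Lemma \ref{residue} with $d=\frac r2$ to the even part of $\zeta\mapsto g(x,\xi_r+\zeta)$, on the path $\Gamma(\epsilon_r,\epsilon/2)$. On this path $|K_{r/2}(\zeta)-1|\leqslant4e^{-2\pi|\im\zeta|/h}$, by (\ref{K}) and (\ref{denom}). So (i) and (ii) give
$$h\sum_{|(k+\frac74)h-\xi_r|<\epsilon_r}R_k(x)=\int_{\xi_r-\epsilon_r}^{\xi_r+\epsilon_r}g(x,\xi)\,d\xi+O\big(e^{(v_8-2\epsilon^2)/h}\big).$$
For the other $k$, use
$$\frac{R_{k+1}}{R_k}=\frac{\prod_j\sin((Q_j-k)h)}{\prod_i\sin((k+1-T_i)h)}.$$
Take $|x|$ small compared with $\epsilon$. If $kh\leqslant\frac{7\pi}4-\frac\epsilon2$, the angles in the numerator lie in $(\frac\pi4,\frac{3\pi}4)$ and those in the denominator lie in $(0,\frac\pi4)$. If $kh\geqslant\frac{7\pi}4+\frac\epsilon2$, the roles are reversed. So the terms decrease away from the window. By (i), each of the fewer than $r$ omitted terms is $O(e^{(v_8-2\epsilon^2)/h})$. Together with (iii), this proves (2).
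\end{proof}

\subsection{An exact reflection}

Let $(z)_l=\prod_{k=0}^{l-1}2\sin((z+k)h)$. For an integer $m\geqslant0$, put
$$\mathcal S(\alpha;\beta)=(\beta_1)_m(\beta_2)_m\sum_{l=0}^m\frac{(-m)_l(\alpha_1)_l(\alpha_2)_l(\alpha_3)_l}{(1)_l(\beta_1)_l(\beta_2)_l(\beta_3)_l}.$$
Sears' transformation \cite[(III.15)]{GR}, written with sines in base $e^{2\ii h}$, says the following. If $\sum\beta_i\equiv\sum\alpha_i+1-m\pmod r$ and no denominator vanishes, then $\mathcal S$ is unchanged by the substitution
\begin{equation}\label{sears}
(\alpha_1,\alpha_2;\beta_1,\beta_2)\mapsto(\beta_3-\alpha_2,\ \beta_3-\alpha_1;\ \alpha_3+1-m-\beta_2,\ \alpha_3+1-m-\beta_1).
\end{equation}
It is a well-known source of symmetries of $6j$-symbols (see for example \cite{AMS}). We use it to prove the case of \cite[Theorem 3.1]{MWY} that we need. A prime denotes the effect of $a_1\mapsto r-2-a_1$, so $x'=(-x_1,x_2,\dots,x_6)$.

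\begin{lemma}\label{exact}
Let $x\in X_r^6$ be small. Suppose that, for both $x$ and $x'$, the largest $T_i$ is $T_3$ and the smallest $Q_j$ is $Q_4$. Then $R(x)=R(x')$.
\end{lemma}

\begin{proof}
The reflection fixes $T_3,T_4,Q_3,Q_4$ and adds $\frac r2-1-a_1$ to $T_1,T_2,Q_1,Q_2$. Take
$$m=Q_4-T_3,\qquad\alpha_j=T_3-Q_j,\qquad(\beta_1,\beta_2,\beta_3)=(T_3-T_1+1,\ T_3-T_2+1,\ T_3-T_4+1).$$
By (\ref{sums}), $\sum\beta_i=\sum\alpha_i+1-m+r$. For both $x$ and $x'$, all angles in the denominators of $\mathcal S$ lie in $(0,\pi)$. By the definitions of the $T_i$ and $Q_j$, the right side of (\ref{sears}) is
$$\big(\alpha_1'+\tfrac r2,\ \alpha_2'+\tfrac r2;\ \beta_1'-\tfrac r2,\ \beta_2'-\tfrac r2\big).$$
Since $(z\pm\frac r2)_l=(-1)^l(z)_l$ and these signs occur in pairs, $\mathcal S(\alpha;\beta)=\mathcal S(\alpha';\beta')$.

Of the sixteen factorials $(Q_j-T_i)!$, the eight that involve $a_1$ form the two products
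\begin{align*}
U&=(Q_4-T_1)!\,(Q_4-T_2)!\,(Q_1-T_3)!\,(Q_2-T_3)!,\\
\widetilde U&=(Q_3-T_2)!\,(Q_3-T_1)!\,(Q_2-T_4)!\,(Q_1-T_4)!.
\end{align*}
Writing $k=T_3+l$ and using the recursion in (\ref{fact}), we find
$$\sum_{k=T_3}^{Q_4}\frac1{\prod_i(k-T_i)!\prod_j(Q_j-k)!}=\frac{\mathcal S(\alpha;\beta)}{U\cdot(T_3-T_4)!\,(Q_3-T_3)!\,(Q_4-T_3)!}.$$
So $R(x)$ equals $\mathcal S(\alpha;\beta)(\widetilde U/U)^{1/2}$ times a factor independent of $a_1$. In the order written, corresponding arguments of $U'$ and $\widetilde U$ add up to $\frac r2-1$, and so do those of $U$ and $\widetilde U'$. By (\ref{fact}), $U'\widetilde U=U\widetilde U'$. Hence $\widetilde U/U$ is invariant as well.
\end{proof}

\subsection{From lattice points to a cube}

The next lemma is an elementary instance of the propagation of smallness for holomorphic functions.

\begin{lemma}\label{lagrange}
Let $D_r$ be uniformly bounded holomorphic functions on $\{x\in\mathbb C^6:|x|<5\varrho\}$, and let $\mathcal O\subset[-\varrho,\varrho]^6$ be a nonempty open box. If $D_r=O(e^{-\kappa r})$ on $\mathcal O\cap X_r^6$ for some $\kappa>0$, then $D_r=O(e^{-\kappa'r})$ on $[-\varrho,\varrho]^6$ for some $\kappa'>0$.
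\end{lemma}

\begin{proof}
We free one coordinate at a time. The estimate below is uniform in the other coordinates, so it suffices to treat one variable. Let $m=\lceil\lambda r\rceil$, with $\lambda>0$ so small that $\mathcal O$ contains consecutive points $x_0,\dots,x_m$ of $X_r$. By Cauchy's estimate, $|D_r^{(m+1)}|/(m+1)!=O((4\varrho)^{-m-1})$ on $[-\varrho,\varrho]$. For $x$ in this interval $|x-x_j|\leqslant2\varrho$, so Lagrange's formula with remainder gives
$$|D_r(x)|\leqslant O(2^{-m})+O(e^{-\kappa r})\sum_{j=0}^m\frac{(2\varrho)^m}{(2h)^m\,j!\,(m-j)!},$$
with ordinary factorials. The sum equals $(2\varrho/h)^m/m!\leqslant(e\varrho/\pi\lambda)^m$. This is $O(e^{\kappa r/2})$ for small $\lambda$, because $\lambda\log(1/\lambda)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{proof}
Choose $\varrho$ so that Lemma \ref{F} holds for $|x|<5\varrho$, and let $D_r(x)=F_r(x)-F_r(x')$. These functions are uniformly bounded. At the point $(0,t,0,t,0,t)$ with $t=\varrho/2$, we have $\tau_3-\tau_i=t$ for $i\neq3$ and $\eta_j-\eta_4=t$ for $j\neq4$. So Lemma \ref{exact} applies to all points of $X_r^6$ in a fixed box $\mathcal O$ around this point. As $\phi$ is even, Lemma \ref{F} shows that $D_r$ is exponentially small on $\mathcal O\cap X_r^6$. By Lemma \ref{lagrange}, it is exponentially small on $[-\varrho,\varrho]^6$.

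By tetrahedral symmetry, the same holds for the reflection of any one coordinate. The cube is invariant under these reflections, so it also holds for their compositions. Therefore the even holomorphic function
$$B_r(x)=2^{-6}\sum_{\sigma\in\{\pm1\}^6}F_r(\sigma_1x_1,\dots,\sigma_6x_6)$$
differs from $F_r$ by an exponentially small amount on the cube. This gives (2) with $\rho=\varrho/2$. Property (1) passes from $F_r$ to $B_r$ because $B$ is even.
\end{proof}

\appendix
\section{Proof of the upper bound}\label{app}

\begin{proof}[Proof of Proposition \ref{decay}]
We follow the splitting of $V$ used in \cite[Section 3]{BDKY} and keep track of equality. Put $s_i=\xi-\tau_i$ and $t_j=\eta_j-\xi$. These eight numbers have sum $2\pi$ and determine $(x,\xi)$. So the set $\mathcal K$ on which they are all nonnegative is compact and convex.

By \cite[Lemma 3.1]{BDKY}, $\log|(k)!|=-\Lambda(kh)/h+O(\log r)$ uniformly for $0\leqslant k<r$. A shift of the argument by $O(h)$ changes $\Lambda$ by $O(h\log r)$. Hence each term of $\langle a\rangle$ has modulus at most $r^{O(1)}e^{V(x,\xi)/h}$, where $\xi=(k+\frac74)h$ and $(x,\xi)\in\mathcal K$. By continuity and compactness, it suffices to show that $V<v_8$ at each point of $\mathcal K$ with $x\neq0$. Fix such a point.

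Let $D(s,t)=\Lambda(s)+\Lambda(t)-\Lambda(s+t)$. It is $\pi$-periodic in each variable, and $D(-s,-t)=-D(s,t)$. Differentiation and the duplication formula for $\Lambda$ show:
\begin{itemize}
\item[$(*)$] For $s,t\geqslant0$ with fixed sum $w\leqslant\pi$, $D(s,t)$ decreases from $2\Lambda(\frac{\pi-w}2)$ to $0$ as $|s-t|$ grows from $0$ to $w$. The decrease is strict if $w<\pi$.
\end{itemize}
Consequently $D(s,t)\leqslant2\Lambda(\frac{\pi-\bar w}2)$ for all real $s,t$, where $\bar w\in[0,\pi)$ is $s+t$ reduced modulo $\pi$. Indeed, we may take $s,t\in[0,\pi)$, and if $s+t\geqslant\pi$ then $D(s,t)=-D(\pi-s,\pi-t)\leqslant0$.

The sixteen sums $s_i+t_j$ fall into four groups, one for each vertex. The group of the vertex $123$ consists of the numbers $\frac12(\pi\pm x_1\pm x_2\pm x_3)$ with an odd number of minus signs, and the others are similar. Each group uses every $s_i$ and every $t_j$ once. Let $\nu_v$ be the sum of $\Lambda$ over the group of $v$, and let $E_v=\sum\Lambda(s_i)+\sum\Lambda(t_j)-\nu_v$. For any ordering of the vertices,
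\begin{equation}\label{split}
2V=E_{v_1}+E_{v_2}-\nu_{v_3}-\nu_{v_4}.
\end{equation}

\emph{Claim 1: $E_v<v_8$.} The number $E_v$ is a sum of four terms $D(s_i,t_j)$, whose reduced sums $\bar w$ total at most $2\pi$. The function $\Lambda$ is strictly concave on $[0,\frac\pi2]$ and strictly decreasing on $[\frac\pi4,\frac\pi2]$. So
$$E_v\leqslant2\sum\Lambda\Big(\frac{\pi-\bar w}2\Big)\leqslant8\Lambda\Big(\frac\pi2-\frac18\sum\bar w\Big)\leqslant8\Lambda\Big(\frac\pi4\Big)=v_8.$$
Equality would force all four sums to be $\frac\pi2$, and then all $s_i=t_j=\frac\pi4$ by $(*)$. This means $x=0$.

\emph{Claim 2: $\nu_v\geqslant0$ if the product of the three $x_k$ at $v$ is at most $0$.} Changing two signs permutes the group, so we may assume that $v=123$ and $x_1,x_2,x_3\leqslant0$. The group consists of
$$w_\pm=\tfrac12\big(\pi+|x_1|\pm(|x_2|+|x_3|)\big),\qquad\tilde w_\pm=\tfrac12\big(\pi-|x_1|\pm(|x_2|-|x_3|)\big),$$
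and $\nu_v=D(w_+,w_-)+D(\tilde w_+,\tilde w_-)$. If $w_+\geqslant\pi$, the first term is $D(w_+-\pi,w_-)$, and both terms are nonnegative by $(*)$. Otherwise $\nu_v=D(\tilde w_+,\tilde w_-)-D(\pi-w_+,\pi-w_-)$. These two pairs have the same sum $\pi-|x_1|$, and the second is at least as far apart as the first. So $(*)$ again gives $\nu_v\geqslant0$.

Each $x_k$ occurs at two vertices. So if one vertex product is at most $0$, then a second one is too, and $V<v_8$ follows from (\ref{split}) and the two claims.

Suppose finally that all four products are positive. Then each group contains the number $\frac12(\pi-|x_i|-|x_j|-|x_k|)$, which is therefore nonnegative. So $\Delta_{\lambda x}$ exists for $0\leqslant\lambda<1$. For $\frac12\leqslant\lambda<1$, (\ref{cos}) and the Schl\"afli formula give
$$V\big(\lambda x,\ \lambda\xi+(1-\lambda)\tfrac{7\pi}4\big)\leqslant\Vol(\Delta_{\lambda x})\leqslant\Vol(\Delta_{x/2})<v_8.$$
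Letting $\lambda\to1$ completes the proof.
\end{proof}

\end{document}
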